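\documentclass[10pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{enumerate}
\usepackage[T1]{fontenc}
\usepackage{yhmath}
\usepackage{hyperref}

\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\h}[1]{\widehat{#1}}
\newcommand{\w}[1]{\wideparen{#1}}
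\newcommand{\Lt}{\widetilde{\otimes}^{\mathbb{L}}}
\let\leq=\leqslant
\let\geq=\geqslant

\begin{document}

\title[Non-characteristic inverse images]{Non-characteristic inverse images for $\w{\D}$-modules on rigid analytic spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We attach a characteristic variety to every $\C$-complex of $\w{\D}$-modules on a smooth rigid analytic space. We extend Bode's stability theorem for inverse images from smooth morphisms to all non-characteristic morphisms, show that these inverse images commute with duality, and deduce a stability theorem for tensor products. Conversely, a morphism is non-characteristic as soon as stability holds for all its deformations, relative to the parameter space, and only smooth morphisms preserve all $\C$-complexes.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

Coherent $\D$-modules on a complex manifold are stable neither under inverse images nor under tensor products. Both operations are controlled by the characteristic variety: if a morphism is non-characteristic for a coherent module, then the inverse image is coherent, has no higher derived terms, and commutes with duality. This theory is due to Kashiwara, see \cite[chapter 4]{Kashiwara} and \cite[Theorem 2.4.6, Theorem 2.7.1]{Hotta}.

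We prove a rigid analytic version of this result, together with a converse. The ground field $K$ is any complete nonarchimedean field of mixed characteristic $(0,p)$.

Ardakov--Wadsley \cite{DcapOne} introduced the sheaf $\w{\D}_X$ of infinite order differential operators and its coadmissible modules. Bode \cite{SixOp} defined six operations on a derived category $\mathrm{D}(\w{\D}_X)$ of complete bornological modules, and singled out the subcategory of $\C$-complexes as the analogue of $\mathrm{D}^b_{\mathrm{coh}}(\D_X)$. His stability theorem \cite[Theorem 1.3]{SixOp} shows that $f^!$ preserves $\C$-complexes when $f$ is smooth. Apart from Kashiwara's equivalence, it makes no assertion about other inverse images, nor about tensor products.

Later, Bode extended duality to arbitrary $K$ and proved adjunction formulae \cite{Aus}. In \cite{Hol}, he showed that duality commutes with smooth inverse images, and introduced holonomic complexes. These are stable under all inverse images, but they are defined by requiring that certain operations produce $\C$-complexes, so one does not obtain a criterion for a general coadmissible module. Sarrazola-Alzate \cite[Theorem 4.4]{SA} compares duality with restriction to a transverse subspace in his study of kernels on flag varieties. Six-functor formalisms on much larger categories are constructed in \cite{RC} and \cite{Soor}.

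The obstacle to a geometric criterion is that a coadmissible module has no good filtration, and need not be finitely generated. Homological dimension is no substitute, since modules of minimal dimension can have infinite-dimensional fibres \cite{DcapThree}. Characteristic varieties have been defined over a single Banach completion in \cite{AW}, and for coadmissible modules on curves by Hallopeau \cite{Hallopeau}, using microlocalization; see also \cite{Abe} for arithmetic $\D$-modules. We use a different construction.

\begin{thm}\label{IntroA}
Let $X$ be a smooth rigid analytic $K$-variety. Every $\C$-complex $\M^\bullet$ on $X$ has a characteristic variety $\Ch(\M^\bullet)$, a closed conic subset of the adic space $T^*X$ whose formation is local on $X$, with the following properties.
\begin{enumerate}[(i)]
\item $\Ch(\DD\M^\bullet)=\Ch(\M^\bullet)$. In a distinguished triangle, the characteristic variety of each term lies in the union of the other two.
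\item If $\M$ is obtained from a coherent $\D_X$-module $\N$ by extension of scalars, then $\Ch(\M)$ is the analytification of the usual characteristic variety of $\N$.
\item $\Ch(\M^\bullet)$ lies in the zero section if and only if $\M^\bullet$ is locally bounded with $\O_X$-coherent cohomology.
\end{enumerate}
\end{thm}
\begin{proof}
See Proposition \ref{basic}, Proposition \ref{classical} and Corollary \ref{connection}.
\end{proof}

A morphism $f\colon X\to Y$ of smooth varieties induces morphisms
\[
T^*X\xleftarrow{\ f_d\ }X\times_YT^*Y\xrightarrow{\ f_\pi\ }T^*Y,
\]
and we write $f^\circ\Lambda=f_d(f_\pi^{-1}\Lambda)$ for $\Lambda\subseteq T^*Y$. We call $f$ \textbf{non-characteristic} for a $\C$-complex $\M^\bullet$ on $Y$ if $f_\pi^{-1}\Ch(\M^\bullet)\cap\ker f_d$ lies in the zero section. A smooth morphism is non-characteristic for every $\M^\bullet$, so our main result extends \cite[Theorem 1.3.(iii)]{SixOp}. Write $\LL f^*=f^![\dim Y-\dim X]$ and $f^+=\DD f^!\DD$.

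\begin{thm}\label{IntroB}
Let $f\colon X\to Y$ be any morphism of smooth rigid analytic $K$-varieties, and let $\M^\bullet$ be a $\C$-complex on $Y$.
\begin{enumerate}[(i)]
\item If $f$ is non-characteristic for $\M^\bullet$, then $f^!\M^\bullet$ is a $\C$-complex, and
\[
\HH^j(\LL f^*\M^\bullet)\cong f^*\HH^j(\M^\bullet),\qquad \Ch(f^!\M^\bullet)\subseteq f^\circ\Ch(\M^\bullet).
\]
\item Under the same assumption, there is a natural isomorphism
\[
f^+\M^\bullet\cong f^!\M^\bullet[2\dim Y-2\dim X].
\]
\item Let $\N^\bullet$ be a bounded $\C$-complex on $Y$ such that $\Ch(\M^\bullet)\cap\Ch(\N^\bullet)$ lies in the zero section. Then $\M^\bullet\Lt_{\O_Y}\N^\bullet$ is a $\C$-complex, with characteristic variety contained in $\Ch(\M^\bullet)+\Ch(\N^\bullet)$. It is concentrated in degree zero if both factors are.
\end{enumerate}
\end{thm}
\begin{proof}
These are Theorems \ref{pullback}, \ref{duality} and \ref{tensor}, respectively.
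\end{proof}

Let $g\colon Z\to S$ be a smooth morphism of smooth varieties. We say that $\M^\bullet$ is \textbf{coadmissible relative to $g$} if $\M^\bullet\Lt_{\O_Z}g^!\N^\bullet$ is a $\C$-complex for every bounded $\C$-complex $\N^\bullet$ on $S$. In particular, $\M^\bullet$ is then a $\C$-complex. A \textbf{local deformation} of $f\colon X\to Y$ is a morphism $F\colon U\times S\to Y$ with $F(-,0)=f|_U$, where $U\subseteq X$ is an affinoid subdomain and $S$ is a polydisc around $0$.

\begin{thm}\label{IntroC}
Let $f\colon X\to Y$ be a morphism of smooth rigid analytic $K$-varieties, and let $\M^\bullet$ be a $\C$-complex on $Y$.
\begin{enumerate}[(i)]
\item $f$ is non-characteristic for $\M^\bullet$ if and only if for every local deformation $F$ of $f$, the complex $F^!\M^\bullet$ is coadmissible relative to $U\times S\to S$ after shrinking $S$.
\item Let $\Lambda\subseteq T^*Y$ be a closed conic subset containing the zero section. Then $\Ch(\M^\bullet)\subseteq\Lambda$ if and only if $h^!\M^\bullet$ is coadmissible relative to $g$ for all smooth morphisms $h\colon Z\to Y$, $g\colon Z\to S$ such that $h^\circ\Lambda\cap g^\circ T^*S$ lies in the zero section.
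\item $f^!$ preserves all $\C$-complexes if and only if $f$ is smooth.
\end{enumerate}
\end{thm}
\begin{proof}
(i) and (ii) are proved in subsection \ref{families}, and (iii) is Theorem \ref{onlysmooth}.
\end{proof}

Some comments on these results are in order.
\begin{enumerate}[(i)]
\item Deformations cannot be avoided in Theorem \ref{IntroC}.(i). For a single $f$, the characteristic variety does not determine whether $f^!\M^\bullet$ is a $\C$-complex, because of $p$-adic Liouville numbers.
\item Over $\mathbb{C}$, the inclusion in Theorem \ref{IntroB}.(i) is an equality. Here it can be strict. The boundedness assumption in Theorem \ref{IntroB}.(iii) is also needed. Examples for this and the previous point are given in subsection \ref{examples}.
\item Ardakov \cite{ICM} suggests viewing coadmissible modules as coherent sheaves on a quantization of $T^*X$. We test them on small boxes in $T^*X$, as one does with wave packets in real analysis \cite{CF}. The passage from the non-characteristic condition to finiteness over relative differential operators is classical, and Theorem \ref{IntroC}.(ii) is modelled on Beilinson's definition of singular support \cite{Beilinson}. Direct images are not studied here.
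\end{enumerate}

\subsection*{Structure of the paper}
Section 2 collects the known results we use and proves two lemmas on Banach modules. In section 3, we construct the characteristic variety. Section 4 gives a necessary and sufficient condition for a module to be coadmissible over relative differential operators. We deduce Theorem \ref{IntroB} in section 5 and Theorem \ref{IntroC} in section 6.

\subsection*{Conventions and notation}
We use the operations and conventions of \cite{SixOp}. In particular, varieties are quasi-separated and quasi-paracompact, and smooth ones are equidimensional. The letter $L$ denotes a variable complete valued extension of $K$, and $L^d$ has the maximum norm. We put $\Gamma=|p|^{\mathbb{Z}}$. For $r\in\Gamma$, the expression $T/r$ means $T$ divided by the power of $p$ of absolute value $r$.

Finitely generated modules over Noetherian Banach algebras carry their canonical topology. Completed tensor products of Banach spaces are exact \cite[Lemma 4.11]{SixOp}, so the product of two non-zero spaces is non-zero.

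Subsets of a variety are subsets of its adic space \cite{Huber}. By compactness of the constructible topology, an open subset of a quasi-compact variety which contains the zero locus of $g_1,\dots,g_n$ contains a tube $\{|g_1|,\dots,|g_n|\leq\epsilon\}$. A subset of $T^*X$ is \textbf{conic} if its part outside the zero section is the preimage of a subset of $\mathbb{P}(T^*X)$.

\section{Analytic background: Modules over completed Weyl algebras}

\subsection{Charts and $\C$-complexes}\label{facts}
A \textbf{chart} is a smooth affinoid $U=\Sp A$ with functions $x_1,\dots,x_d$ whose differentials form a basis of $\Omega^1_U$. Let $\partial_1,\dots,\partial_d$ be the dual derivations. We fix a residue norm on $A$ and a bound $\kappa\in\Gamma$ for the operator norms of the $\partial_i$. For $r\in\Gamma^d$ with all $r_i>\kappa$, put
\[
D_r=A\langle\partial/r\rangle=\Big\{\sum\phi_\alpha\partial^\alpha:\ \phi_\alpha\in A,\ |\phi_\alpha|r^\alpha\to0\Big\}.
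\]
A single radius stands for the constant tuple. The Banach algebra $D_r$ is Noetherian \cite[Lemma 2.5]{SixOp}. It occurs in a Fr\'echet--Stein presentation of $\w{D}=\w{\D}_U(U)=\varprojlim D_r$ (\cite[Theorem 4.1.11]{Ardakov}, or the proof of \cite[Theorem 2.8]{SixOp}), so it is flat over $\w{D}$ on both sides \cite[Remark 3.2]{ST}. The same holds for any finite family of commuting derivations of an affinoid algebra. Moreover, $\w{D}$ is faithfully flat over the ring $D$ of finite order operators \cite[Corollary 2.14]{SixOp}.

We identify coadmissible $\w{\D}_U$-modules with their global sections, and call $M_r=D_r\otimes_{\w{D}}M$ the \textbf{level} $r$ of $M$. We need the following results.

\begin{enumerate}[(A)]
\item A complex $\M^\bullet$ on $U$ is a $\C$-complex if and only if all $\HH^j(\M^\bullet)$ are coadmissible and, at each level, almost all of them vanish. In this case $\HH^j\mathrm{R}\Gamma(U,\M^\bullet)=\HH^j(\M^\bullet)(U)$. Being a $\C$-complex is a local condition, stable under cones \cite[section 8]{SixOp}. Thus
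\[
\HH(\M^\bullet):=\prod_j\HH^j(\M^\bullet)(U)
\]
is a coadmissible module, and each of its levels is a finite direct sum.

\item For a smooth morphism $h$, the functor $\LL h^*$ preserves $\C$-complexes and commutes with taking their cohomology. We call a morphism of charts $h\colon Z\to V$ \textbf{standard} if the coordinates $y$ of $V$ extend to some coordinate system $(y,w)$ on $Z$. Smooth morphisms are locally standard. For standard $h$,
\[
h^*M=\O(Z)\h{\otimes}_{\O(V)}M=\Big(\w{\D}(Z)\big/\textstyle\sum\w{\D}(Z)\partial_{w_k}\Big)\w{\otimes}_{\w{\D}(V)}M,
\]
see \cite[subsection 9.2]{SixOp}. For arbitrary morphisms, $(gf)^!\cong f^!g^!$ \cite[Proposition 7.5]{SixOp}.

\item $\DD$ preserves $\C$-complexes, has finite cohomological amplitude on them, and satisfies $\DD^2\cong\mathrm{id}$ (\cite[Theorem 9.17]{SixOp}, and \cite[Theorem 1.1, Proposition 6.5]{Aus} for general $K$). By the proof of \cite[Theorem 9.17]{SixOp}, it is computed on levels by $\mathrm{RHom}_{D_r}(-,D_r)[d]$, followed by the transposition $\partial_i\mapsto-\partial_i$. If $h$ is smooth of relative dimension $n$, then $h^+\cong h^![-2n]$ on $\C$-complexes \cite[section 3]{Hol}.

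\item Let $i\colon X\to Y$ be a closed embedding. Then $i_+$ and $i^!$ are inverse equivalences between $\C$-complexes on $X$ and $\C$-complexes on $Y$ supported on $X$ \cite[Theorem 9.6]{SixOp}. If $\M^\bullet$, $i^+\M^\bullet$ and $\N^\bullet$ are $\C$-complexes, then $\Hom(i^+\M^\bullet,\N^\bullet)\cong\Hom(\M^\bullet,i_+\N^\bullet)$ naturally \cite[Theorem 1.3.(iii)]{Aus}. As $\DD$ preserves supports, it follows that $i^+\cong i^!$ on $\C$-complexes supported on $X$.
\end{enumerate}

For coadmissible modules $M$, $N$ on charts $U$, $U'$, the modules $M_r\h{\otimes}_KN_r$ are the levels of a coadmissible module $M\boxtimes N$ on $U\times U'$. Its sections on a product of affinoid subdomains are the completed tensor product of the sections of the factors. Compare \cite[subsection 3.2]{Hol}.

\subsection{Supports over a central affinoid algebra}
For $\rho\in\Gamma$ and $r\in\Gamma^d$ with $\rho r_i>1$, let
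\[
W=W_{\rho,r}=K\langle u/\rho,v/r\rangle,\qquad [v_i,u_j]=\delta_{ij},
\]
be the algebra $D_r$ of the polydisc of radius $\rho$. If $B$ is an affinoid algebra or a field $L$, then $W(B)=B\h{\otimes}_KW$ is a Noetherian Banach algebra in which $B$ is central.

Let $B$ be an affinoid algebra and $Q$ a finitely generated $W(B)$-module. For a point $z$ of the Berkovich spectrum of $B$, with completed residue field $\mathcal{H}(z)$, put $Q(z)=W(\mathcal{H}(z))\otimes_{W(B)}Q$. Let $\supp Q$ be the set of $z$ with $Q(z)\neq0$. For an affinoid subdomain $V$, put $Q_V=W(\O(V))\otimes_{W(B)}Q$.

\begin{lem}\label{support}
\leavevmode
\begin{enumerate}[(i)]
\item If $Q(z)=0$, then $Q_V=0$ for some Laurent neighbourhood $V$ of $z$.
\item For a Laurent domain $V$, the functor $Q\mapsto Q_V$ is exact.
\item If $\supp Q$ is empty, then $Q=0$.
\item If $b\in B$ satisfies $|b|<1$ on $\supp Q$, then $b$ is topologically nilpotent on $Q$, i.e.\ the operator norm of $b^n$ tends to zero.
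\end{enumerate}
\end{lem}
\begin{proof}
(i) Write $Q=W(B)^m/I$. Each basis vector $e_j$ is a $W(\mathcal{H}(z))$-linear combination of elements of $I$. Approximate the coefficients by polynomials in $u,v$ over the fraction field of the image of $B$. On a neighbourhood $V$ where the denominators are invertible, we obtain relations $e_j=\sum_ln_{jl}e_l$ in $Q_V$ with $|n_{jl}(z)|<|p|$. Expand the $n_{jl}$ in the basis $(u/\rho)^\alpha(v/r)^\beta$. Only finitely many coefficients $b$ have norm greater than $|p|$ in $\O(V)$, and all of them satisfy $|b(z)|<|p|$. Pass to the neighbourhood of $z$ obtained by adjoining these $b/p$, with its residue norm. There the matrix $(n_{jl})$ has norm at most $|p|$, so the module vanishes. Finally, Laurent neighbourhoods form a basis.

(ii) We argue as in \cite[section 4]{DcapOne}. We may assume that $V$ is $\{|b|\leq1\}$ or $\{|b|\geq1\}$. Then $Q_V$ is the cokernel of $T-b$, resp.\ $1-bT$, on $Q\langle T\rangle$. By the snake lemma it suffices to show that these maps are injective. This is clear for $1-bT$. If $T-b$ kills $\sum q_nT^n$, then $bq_0=0$ and $q_n=bq_{n+1}$. The $b$-power torsion of the Noetherian module $Q$ is killed by some $b^k$, so $q_n=b^kq_{n+k}=0$.

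(iii) and (iv). Suppose that $Q$ vanishes on $\{|b|\geq1\}$. For $q\in Q$, the only solution of $(1-bT)y=q$ in $Q[[T]]$ is $\sum b^nqT^n$, so $b^nq\to0$. Applying this to generators shows that the central element $b$ is topologically nilpotent on $Q$. Hence $T\mapsto b$ defines a surjection $Q_{\{|b|\leq1\}}\to Q$. So if $Q$ vanishes on both $\{|b|\geq1\}$ and $\{|b|\leq1\}$, then $Q=0$.

Every finite affinoid covering can be refined by iterating coverings of this shape \cite[subsection 8.2.2]{BGR}, so (iii) follows from (i) and compactness. In (iv), $Q$ vanishes on $\{|b|\geq1\}$ by (iii), and we conclude by the previous paragraph.
\end{proof}

We also record a standard perturbation argument.

\begin{lem}\label{perturb}
Let $F_2\xrightarrow{d_2}F_1\xrightarrow{d_1}F_0$ be an exact sequence of Banach spaces such that the image of $d_1$ is closed and not equal to $F_0$. Let $d_i^{(n)}\to d_i$ in operator norm, with $d_1^{(n)}d_2^{(n)}=0$. Then $d_1^{(n)}$ is not surjective for large $n$.
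\end{lem}
\begin{proof}
Otherwise we may assume that all $d_1^{(n)}$ are surjective. Let $e\notin\mathrm{Im}\,d_1$, and choose a preimage $x_n$ of $e$ under $d_1^{(n)}$ whose norm is at most twice the infimum. By the Open Mapping Theorem, $x_n=x_n'+d_2y_n$ with $|x'_n|\leq C|d_1x_n|$ and $|y_n|\leq C|x_n|$. Then $x_n-d_2^{(n)}y_n$ is another preimage, of norm at most $\max(C|e|,o(1)|x_n|)$. So $(x_n)$ is bounded, and $d_1x_n\to e$, a contradiction.
\end{proof}

\section{Characteristic varieties}

\subsection{Wave packets}
Fix a chart $U=\Sp A$, and let $\epsilon\in\Gamma$ satisfy $\kappa\epsilon\leq|p|^2$. Since $|\alpha!|\geq|p|^{|\alpha|-1}$ for $\alpha\neq0$, Taylor expansion
\[
T\colon A\to A\langle u/\epsilon\rangle,\qquad T(\phi)=\sum_\alpha\partial^\alpha(\phi)\frac{u^\alpha}{\alpha!},
\]
is an algebra morphism with $|T(\phi)-\phi|\leq\kappa\epsilon|\phi|$. A point $a\in U(L)$ thus gives $T_a\colon A\to L\langle u/\epsilon\rangle$. Evaluating $T_a$ at $u_0\in L^d$ with $|u_0|\leq\epsilon$ defines a point $a+u_0\in U(L)$, and $T_{a+u_0}(\phi)(u)=T_a(\phi)(u_0+u)$.

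We write $L$-points of $T^*U$ as $z=(a,\eta)$ with $\eta\in L^d$, and $\lambda z=(a,\lambda\eta)$. If $\epsilon r_i>1$ for all $i$, there is a continuous algebra morphism
\[
\Phi_z\colon\w{D}\to W_{\epsilon,r}(L),\qquad \phi\mapsto T_a(\phi),\quad\partial_i\mapsto\eta_i+v_i.
\]
For a coadmissible module $M$, we obtain the finitely generated module
\[
M(z;\epsilon,r)=W_{\epsilon,r}(L)\otimes_{\w{D}}M,
\]
which one can think of as the restriction of $M$ to a box around $z$. Its vanishing is unaffected by enlarging $L$. If it is non-zero, it stays non-zero when the radii $\epsilon$ and $r$ are increased.

\begin{defn}
A \textbf{scale} is a pair $s=(\rho,\sigma)\in\Gamma^2$ with $\kappa\rho\leq|p|^2$ and $\rho\sigma>1$. We let $\Sigma_s(M)$ be the collection of all $z\in T^*U(L)$, for all $L$, such that $M(z;s)\neq0$. For a $\C$-complex, we put $\Sigma_s(\M^\bullet)=\Sigma_s(\HH(\M^\bullet))=\bigcup_j\Sigma_s(\HH^j(\M^\bullet))$.
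\end{defn}

The next proposition is the basis of everything that follows.

\begin{prop}\label{packets}
Let $s=(\rho,\sigma)$ be a scale, let $r\in\Gamma^d$ with all $r_i>\sigma$, and let $N$ be a finitely generated $D_r$-module. For $z=(a,\eta)$ with $|\eta_i|\leq r_i$, put $N(z)=W_s(L)\otimes_{D_r}N$, using $\Phi_z$.
\begin{enumerate}[(i)]
\item If $N(z)=0$ for all $z$, then $N=0$.
\item Let $R\in\Gamma$ with $R>\sigma$. If $|\eta_i|<R$ whenever $N(z)\neq0$, then $\partial_i/R$ is topologically nilpotent on $N$.
\item If $N(z)=0$, then $N'(z)=0$ for every subquotient $N'$ of $N$, and moreover $\Ext^j_{D_r}(N,D_r)\otimes_{D_r}W_s(L)=0$ for all $j$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $B=A\langle\eta/r\rangle$, with commuting variables $\eta_i$. The maps $\Phi_z$ are the specializations of the morphism
\[
\Phi\colon D_r\to W_s(B),\qquad\phi\mapsto T(\phi),\quad\partial_i\mapsto\eta_i+v_i.
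\]
Consider the right $D_r$-linear map
\[
W_s\h{\otimes}_KD_r\to W_s(B),\qquad w\otimes P\mapsto w\Phi(P).
\]
Since $\kappa\rho\leq|p|$ and $\sigma\leq|p|r_i$, it differs from the isometric isomorphism $w\otimes\phi\partial^\alpha\mapsto w\phi\eta^\alpha$ by a map of norm at most $|p|$. It is therefore an isomorphism. A finite presentation of $N$ now shows that
\[
Q:=W_s(B)\otimes_{D_r}N\cong W_s\h{\otimes}_KN
\]
as Banach spaces. Hence $N\to Q$ is a closed embedding, and $N\mapsto Q$ is exact. So (i) follows from Lemma \ref{support}.(iii).

In (ii), $\eta_i/R$ is topologically nilpotent on $Q$ by Lemma \ref{support}.(iv). So is $v_i/R$, which commutes with it. Hence so is their sum $\Phi(\partial_i)/R$, and we restrict to $N$.

In (iii), choose a Laurent domain $V$ containing $z$ with $Q_V=0$, and put $E=W_s(\O(V))$. By the above and Lemma \ref{support}.(ii), $E$ is a flat right $D_r$-module. Transposition on $D_r$ corresponds under $\Phi$ to the anti-automorphism of $W_s(B)$ which fixes $A$ and $u$ and negates $\eta$ and $v$. It permutes the Laurent domains, so $E$ is also flat on the left. Thus $E\otimes_{D_r}N'=0$ and $\Ext^j_{D_r}(N,D_r)\otimes_{D_r}E\cong\Ext^j_E(Q_V,E)=0$.
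\end{proof}

\begin{cor}\label{subdivide}
Suppose that $M(z;\epsilon,r)\neq0$, where $z=(a,\eta)$. Let $s=(\rho,\sigma)$ be a scale with $\rho\leq|p|^2\epsilon$ and $\sigma<r_i$ for all $i$. After enlarging $L$, there exist $u_0,v_0\in L^d$ with $|u_0|\leq\epsilon$ and $|v_{0,i}|\leq r_i$ such that $(a+u_0,\eta+v_0)\in\Sigma_s(M)$.
\end{cor}
\begin{proof}
Apply Proposition \ref{packets}.(i) over $L$, to the polydisc of radius $\epsilon$ (with $\kappa=1/\epsilon$) and to $N=M(z;\epsilon,r)$. We have $\Phi_{(u_0,v_0)}\circ\Phi_z=\Phi_{(a+u_0,\eta+v_0)}$.
\end{proof}

\begin{lem}\label{formulas}
Let $s=(\rho,\sigma)$ be a scale for all charts involved.
\begin{enumerate}[(i)]
\item $\Sigma_s$ is compatible with restriction to affinoid subdomains, and with linear changes of coordinates in $\mathrm{GL}_d(\mathbb{Z})$.
\item If $0\to M'\to M\to M''\to0$ is exact, then $\Sigma_s(M)=\Sigma_s(M')\cup\Sigma_s(M'')$.
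\item $\Sigma_s(\DD\M^\bullet)=-\Sigma_s(\M^\bullet)$.
\item $\Sigma_s(M\boxtimes N)=\Sigma_s(M)\times\Sigma_s(N)$ on $L$-points.
\item Let $h$ be standard, and let $(\eta,\zeta)$ be dual to the coordinates $(y,w)$. Then $(a,\eta,\zeta)\in\Sigma_s(h^*M)$ if and only if $(h(a),\eta)\in\Sigma_s(M)$ and $|\zeta|\leq\sigma$.
\end{enumerate}
\end{lem}
\begin{proof}
For (i), if $a\in V(L)$ then $\Phi_z$ factors through $\w{\D}(V)$, and $\mathrm{GL}_d(\mathbb{Z})$ acts on $W_s$. Part (ii) follows from Proposition \ref{packets}.(iii) and right exactness. By (C), the level $r$ of $\HH^n(\DD\M^\bullet)$ is an iterated extension of subquotients of the transposed modules $\Ext^j_{D_r}(\HH(\M^\bullet)_r,D_r)$. So Proposition \ref{packets}.(iii) gives one inclusion in (iii), and biduality gives the other.

For (iv), we have $(M\boxtimes N)(z,z';s)\cong M(z;s)\h{\otimes}_LN(z';s)$. For (v), (B) gives
\[
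(h^*M)(a,\eta,\zeta;s)\cong M(h(a),\eta;s)\,\h{\otimes}_L\,\Big(W'\big/\textstyle\sum W'(\zeta_k+v_k)\Big),
\]
where $W'$ is the completed Weyl algebra over $L$ in the $w$-directions. If $|\zeta_k|>\sigma$, then $\zeta_k+v_k$ is a unit. If $|\zeta|\leq\sigma$, the second factor is a Tate algebra.
\end{proof}

\subsection{Definition of the characteristic variety}
The set $\Sigma_s(M)$ depends on the coordinates and on the scale, but its behaviour at infinity does not.

\begin{defn}
A quasi-compact open subset $\Omega\subseteq T^*U$ is \textbf{null} for $M$ if there exists $\delta>0$ such that
\[
\lambda z\notin\Sigma_{(\rho,\sigma)}(M)
\]
for all $L$, all $z\in\Omega(L)$, all $\lambda\in L$, and all scales with $\rho\leq\delta$ and $\sigma\leq\delta|\lambda|$.
\end{defn}

These inequalities force $|\lambda|>\delta^{-2}$. Quasi-compact open subsets of null sets are null, and so are finite unions of null sets.

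Let $\epsilon\in\Gamma$ with $\kappa\epsilon\leq|p|^2$. We call $\Omega$ \textbf{$\epsilon$-saturated} if $(a,\eta)\in\Omega(L)$ and $|u_0|,|v_0|\leq\epsilon$ imply $(a+u_0,\eta+v_0)\in\Omega(L)$. Every quasi-compact $\Omega$ is $\epsilon$-saturated for small $\epsilon$. Indeed, it is a finite union of rational domains $\{|g_i|\leq|g_0|\}$ in some $\Sp A\langle\eta/r\rangle$, on each of which $|g_0|$ is bounded below, and the translations change each $g_i$ by $O(\epsilon)$.

\begin{lem}\label{onescale}
Let $\Omega$ be $\epsilon$-saturated, and let $s=(\rho,\sigma)$ be a scale with $\rho\leq|p|^2\epsilon$. Then $\Omega$ is null if and only if there exists $C$ such that $\lambda\Omega\cap\Sigma_s(M)=\emptyset$ whenever $|\lambda|\geq C$.
\end{lem}
\begin{proof}
Let $s'=(\rho',\sigma')$ be another scale with $\rho'\leq|p|^2\epsilon$, and suppose that $r:=\max(\sigma,\sigma')/|p|\leq\epsilon|\lambda|$. If $z\in\Omega(L)$ and $\lambda z\in\Sigma_s(M)$, then $M(\lambda z;\epsilon,r)\neq0$. By Corollary \ref{subdivide} and saturation, $\lambda\Omega$ meets $\Sigma_{s'}(M)$. By symmetry, $\lambda\Omega$ meets $\Sigma_s(M)$ if and only if it meets $\Sigma_{s'}(M)$.

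If $\Omega$ is null, apply this to one fixed $s'$ with $\rho'\leq\delta$. Conversely, given $C$, any $\delta\leq|p|^2\epsilon$ with $\delta^{-2}\geq\max(C,\sigma/(|p|\epsilon))$ shows that $\Omega$ is null.
\end{proof}

\begin{lem}\label{independent}
Whether $\Omega$ is null does not depend on the chart $U$ with $\Omega\subseteq T^*U$.
\end{lem}
\begin{proof}
The choice of norm and of $\kappa$ is irrelevant, as we may decrease $\delta$. By Lemma \ref{formulas}.(i), it remains to compare two coordinate systems $x$, $x'$ on the same affinoid. Suppose that $\Omega$ is null for $x'$, with constant $\delta$.

Write $\partial'_j=\sum_ig_{ji}\partial_i$. The point $z=(a,\eta)\in\Omega(L)$ has coordinates $\eta'_j=\sum_ig_{ji}(a)\eta_i$ in the second system. For a scale $s=(\rho,\sigma)$, the elements
\[
u_j'=\Phi_{\lambda z}(x'_j)-x'_j(a),\qquad v'_j=\Phi_{\lambda z}(\partial'_j)-\lambda\eta'_j
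\]
of $W_s(L)$ satisfy the Weyl relations. We have $|u'_j|\leq C\rho$ and $|v'_j|\leq C\max(\sigma,\rho|\lambda|)$, where $C\in\Gamma$, $C\geq1$, depends only on $\Omega$ and the charts. Let $\rho'=C\rho$, and let $\sigma'$ be the least element of $\Gamma$ which is at least $C\max(\sigma,\rho|\lambda|)$. For small $\rho$, we obtain a scale $s'=(\rho',\sigma')$ and a morphism $W_{s'}(L)\to W_s(L)$. By the chain rule, it carries $\Phi'_{\lambda z}$ to $\Phi_{\lambda z}$.

Fix $s$ with $\rho$ small. For large $|\lambda|$ we have $\rho'\leq\delta$ and $\sigma'\leq\delta|\lambda|$, so $M(\lambda z;s)=0$. Now apply Lemma \ref{onescale}.
\end{proof}

\begin{defn}
Let $\M^\bullet$ be a $\C$-complex on a smooth variety $X$. Its \textbf{characteristic variety} $\Ch(\M^\bullet)$ is the complement in $T^*X$ of the union of all null sets for $\HH(\M^\bullet|_U)$, where $U$ runs through the charts of $X$.
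\end{defn}

By Lemma \ref{independent} and quasi-compactness, $\Ch(\M^\bullet)$ is a closed subset whose formation is local on $X$, and a quasi-compact open subset of $T^*U$ is null if and only if it does not meet $\Ch(\M^\bullet)$.

\subsection{Basic properties}

\begin{prop}\label{basic}
The set $\Ch(\M^\bullet)$ is conic, and Theorem \ref{IntroA}.(i) holds. If $h$ is smooth, then $\Ch(h^!\M^\bullet)=h^\circ\Ch(\M^\bullet)$. For coadmissible modules on charts, $\Ch(M\boxtimes N)$ projects into $\Ch(M)$ and into $\Ch(N)$.
\end{prop}
\begin{proof}
Smooth morphisms are open \cite[section 1.7]{Huber}, and $L$-points of the image lift after enlarging $L$. Let $\Omega$ be null and disjoint from the zero section. Its image in $\mathbb{P}(T^*U)$ is open. If $\Omega'$ is a quasi-compact open subset of the preimage, then every $L$-point of $\Omega'$ is, after enlarging $L$, of the form $\mu z$ with $z\in\Omega(L)$ and $|\mu|$ bounded below. So $\Omega'$ is null, and $\Ch(\M^\bullet)$ is conic.

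Theorem \ref{IntroA}.(i) and the claim on $M\boxtimes N$ follow from Lemma \ref{formulas}.(ii)--(iv). Finally, we may assume that $h$ is standard. By Lemma \ref{formulas}.(v), a quasi-compact open set is null for $h^!\M^\bullet$ if it avoids $\{\zeta=0\}$, or if it projects into a null set for $\M^\bullet$. Conversely, if $\Omega$ is null for $h^!\M^\bullet$, the same lemma shows that the quasi-compact open set $h_\pi(h_d^{-1}\Omega)$ is null for $\M^\bullet$.
\end{proof}

\begin{prop}\label{classical}
Let $N$ be a finitely generated $D$-module and $M=\w{D}\otimes_DN$. Then $\Ch(M)$ is the analytification $\Lambda$ of the support of $\mathrm{gr}N$, for any good filtration.
\end{prop}
\begin{proof}
Let $n$ be one of finitely many generators of $N$. A point outside $\Lambda$ has a quasi-compact neighbourhood $\Omega$ on which the principal symbol of some $P$ with $Pn=0$ is invertible. Let $m$ be the order of $P$. If $z\in\Omega(L)$, $\rho\leq\delta$ and $\sigma\leq\delta|\lambda|$, then $\lambda^{-m}\Phi_{\lambda z}(P)$ differs by $O(\delta)$ from the value of the symbol at $z$. For small $\delta$ it is a unit, and the image of $n$ vanishes. Hence $\Ch(M)\subseteq\Lambda$.

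If a quasi-compact open set $\Omega$ meets $\Lambda$, it contains a point $z\in\Lambda(L)$ with $L/K$ finite. Choose a strictly exact sequence $F_2\to F_1\to F_0\to N\to0$ with $F_i$ filtered free of finite rank. Fix a small $\epsilon\in\Gamma$ and let $\lambda=p^{-k}$. Identify $W_{\epsilon,\epsilon|\lambda|}(L)$, as a Banach space, with the commutative algebra $B=L\langle u/\epsilon,w/\epsilon\rangle$ via $u^\alpha v^\beta\mapsto u^\alpha(\lambda w)^\beta$. Base change $F_\bullet$ along $\Phi_{\lambda z}$, and divide each basis vector of degree $m$ by $\lambda^m$. As $k\to\infty$, the differentials converge in operator norm to those of $B\otimes_{A[\eta]}\mathrm{gr}F_\bullet$, where $A[\eta]\to B$ is Taylor expansion at $z$.

The morphism $\Sp B\to T^*U$ is \'etale, so the limit complex is exact in the middle. Its cokernel is non-zero, as $z\in\Lambda$. By Lemma \ref{perturb}, $M(\lambda z;\epsilon,\epsilon|\lambda|)\neq0$ for large $k$. Since $\epsilon$ was arbitrary, $\Omega$ is not null.
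\end{proof}

\section{Relative coadmissibility}

In this section, $U=\Sp A$ is a chart with coordinates $(x,t)$, where $t=(t_1,\dots,t_c)$. The dual coordinates are $(\xi,\tau)$. Put
\[
D'_r=A\langle\partial_x/r\rangle,\qquad\w{D}'=\varprojlim D'_r,\qquad D_{r,R}=A\langle\partial_x/r,\partial_t/R\rangle.
\]
The $t_k$ are central in $\w{D}'$.

\subsection{The finiteness criterion}
Let $D'_r\to E$ be a continuous morphism to a Noetherian Banach algebra. Suppose that the derivations $[\partial_{t_k},-]$ of $D'_r$ extend to commuting bounded derivations of $E$. For large $R$ we can form the completed skew polynomial ring $E\langle\partial_t/R\rangle$, and we assume that it is Noetherian.

\begin{lem}\label{Leibniz}
Let $N$ be a $D_{r,R_0}$-module which is finitely generated over $D'_r$. For all large $R$, the natural map
\[
E\otimes_{D'_r}N\to E\langle\partial_t/R\rangle\otimes_{D_{r,R}}N
\]
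is bijective.
\end{lem}
\begin{proof}
The two canonical topologies on $N$ agree by the Open Mapping Theorem. The Leibniz rule defines commuting operators $\partial_{t_k}$ on $P=E\otimes_{D'_r}N$. Writing them in terms of finitely many generators shows that they are bounded. So $P$ is an $E\langle\partial_t/R\rangle$-module once $R$ exceeds their norms. The maps $N\to P$ and $P\to E\langle\partial_t/R\rangle\otimes N$ are continuous and commute with $\partial_t$. By density, they are linear over $D_{r,R}$ and $E\langle\partial_t/R\rangle$, respectively. The first one therefore induces an inverse of the second.
\end{proof}

\begin{thm}\label{finite}
For a coadmissible $\w{D}$-module $M$, the following are equivalent.
\begin{enumerate}[(i)]
\item For some scale $s$, the function $|\tau|$ is bounded on $\Sigma_s(M)\cap\{|\xi|\leq r\}$ for each $r$.
\item The same holds for every scale.
\item $M$ is coadmissible over $\w{D}'$.
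\end{enumerate}
In this case, for large $r$ and for $R$ large in terms of $r$, we have $M'_r:=D'_r\otimes_{\w{D}'}M\cong M_{r,R}$. In particular, the two canonical topologies on $M$ agree.
\end{thm}
\begin{proof}
Assume (i), and let $r>\sigma$. Choose $R_0>\sigma$ with $|\tau|<R_0$ on $\Sigma_s(M)\cap\{|\xi|\leq r\}$, and let $N=M_{r,R}$ with $R\geq R_0$. By Proposition \ref{packets}.(ii), each $\partial_{t_k}/R_0$ is topologically nilpotent on $N$. So the action on $N$ extends continuously to $D_{r,R_0}$. The map $N\to D_{r,R_0}\otimes_{D_{r,R}}N=M_{r,R_0}$ is then $D_{r,R_0}$-linear by density, hence surjective, and the action map is a left inverse. Thus $M_{r,R}$ is independent of $R\geq R_0$. We call it $N_r$.

Let $n_j$ be finitely many generators of $N_r$ over $D_{r,R_0}$, and let $N^\circ$ be their span over the unit ball. Almost all of the elements $(\partial_t/R_0)^\alpha n_j$ lie in $pN^\circ$. The remaining ones generate $N^\circ/pN^\circ$ over the unit ball of $D'_r$. By successive approximation, they generate $N_r$ over $D'_r$.

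For $\sigma<r_1\leq r$, Lemma \ref{Leibniz} with $E=D'_{r_1}$ gives $D'_{r_1}\otimes_{D'_r}N_r\cong N_{r_1}$. Since $M=\varprojlim M_{r,R}=\varprojlim N_r$, this proves (iii) and the final assertions.

Now assume (iii). Let $s$ be any scale and $r>\sigma$. As in Lemma \ref{Leibniz}, the $\partial_{t_k}$ act on $M'_r$ by bounded operators. Let $R>\sigma$ exceed their norms, and suppose that $z=(a,\xi,\tau)$ satisfies $|\xi|\leq r$ and $|\tau_k|\geq R$. The map $M\to M(z;s)$ factors through a continuous map on $M'_r$, so $((\tau_k+v_{t_k})/R)^n(1\otimes m)\to0$ for each $m\in M$. But $(\tau_k+v_{t_k})/R$ has an inverse of norm at most $1$ in $W_s(L)$. Hence $1\otimes m=0$, and $z\notin\Sigma_s(M)$. This proves (ii), which implies (i).
\end{proof}

We call $M$ \textbf{$t$-finite} if these conditions hold, and a $\C$-complex $\M^\bullet$ is $t$-finite if $\HH(\M^\bullet)$ is. By Lemma \ref{formulas}, this property passes to truncations, duals and affinoid subdomains.

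\begin{cor}\label{connection}
Theorem \ref{IntroA}.(iii) holds.
\end{cor}
\begin{proof}
Let $t$ consist of all coordinates, so that $\w{D}'=A$. Then $\Ch(\M^\bullet)$ lies in the zero section if and only if $\{|\tau|=1\}$ is null. By Lemma \ref{onescale}, this means that $\M^\bullet$ is $t$-finite, i.e.\ that $\HH(\M^\bullet)$ is finitely generated over $A$.
\end{proof}

\subsection{Restriction to a fibre}

\begin{prop}\label{restrict}
Let $i\colon X\to U$ be the zero locus of $t$. If $\M^\bullet$ is a $t$-finite $\C$-complex, then $\LL i^*\M^\bullet$ is a $\C$-complex with cohomology $i^*\HH^j(\M^\bullet)$. For a $t$-finite module $M$, the global sections of $i^*M$ are $M/tM:=M/\sum t_kM$.
\end{prop}
\begin{proof}
Let $\M$ be a $t$-finite module and $M=\M(U)$. We first show that $t$ is a regular sequence on $M'_r$. The operator $\partial_{t_k}$ acts on $M'_r/(t_1,\dots,t_{k-1})M'_r$, and preserves its $t_k$-power torsion. By Noetherianity, this torsion is killed by some $t_k^n$. It is then killed by $[\partial_{t_k},t_k^n]=nt_k^{n-1}$, so it is zero by induction.

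Hence the Koszul complex $\mathrm{Kos}(t;M)$ is a resolution of $M/tM$ by coadmissible $\w{D}'$-modules. It is strictly exact in the bornological sense by \cite[Corollary 5.13]{SixOp}. Moreover, $M/tM$ is coadmissible over $\w{D}'/(t)=\w{\D}_X(X)$. Let $\N$ be the associated sheaf on $X$.

The same applies on each affinoid subdomain $V\subseteq U$. Lemma \ref{Leibniz} with $E=\O(V)\langle\partial_x/r\rangle$ shows that $\M(V)'_r\cong E\otimes_{D'_r}M'_r$ for large $r$. Reducing modulo $t$ gives $\M(V)/t\M(V)\cong\N(V\cap X)$. Thus $\mathrm{Kos}(t;\M)$ is a resolution of $i_*\N$.

The Koszul complex of left multiplication by $t$ on $i^{-1}\w{\D}_U$ resolves the transfer bimodule, compatibly with the left action of the relative differential operators. These surject onto $\w{\D}_X$. Hence $\LL i^*\M\cong\N$ as $\w{\D}_X$-modules.

The Koszul resolution also shows that $\LL i^*$ has finite cohomological amplitude, which gives the cohomology of $\LL i^*\M^\bullet$. Since $\HH(\M^\bullet)'_r$ is a level of $\HH(\M^\bullet)$, almost all $\HH^j(\M^\bullet)'_r$ vanish. We conclude by (A).
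\end{proof}

\section{Stability of $\C$-complexes}

\subsection{Extraordinary inverse image}

\begin{thm}\label{pullback}
Theorem \ref{IntroB}.(i) holds.
\end{thm}
\begin{proof}
The assertions are local, so let $X$ and $Y$ be affinoid. Write $f=h\circ i$, with $i\colon X\to X\times Y$ the graph and $h$ the projection. By Proposition \ref{basic}, $i$ is non-characteristic for $h^!\M^\bullet$, and $i^\circ\Ch(h^!\M^\bullet)=f^\circ\Ch(\M^\bullet)$. By (B), we are reduced to the case where $f=i$ is the embedding of $X=\{t=0\}$ in a chart $U$ as in section 4. Put $M=\HH(\M^\bullet)$.

The set $\{t=0,\ \xi=0,\ |\tau|=1\}$ does not meet $\Ch(M)$. So for some $\delta\in\Gamma$, the tube
\[
\Omega_0=\{|t|\leq\delta,\ |\xi|\leq\delta,\ |\tau|=1\}
\]
is null. Replace $U$ by $\{|t|\leq\delta\}$. By Lemma \ref{onescale}, $|\tau|$ is bounded on $\Sigma_s(M)\cap\{|\xi|\leq\delta|\tau|\}$ for a suitable scale. Hence $M$ is $t$-finite, and Proposition \ref{restrict} proves everything except the bound on the characteristic variety.

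Regard $\Ch(M)|_X$ as a subset of $T^*X\times\mathbb{A}^c$. It avoids $\{|\xi|\leq\delta|\tau|\neq0\}$, so it is closed in $T^*X\times\mathbb{P}^c$. Its image $i^\circ\Ch(M)$ is therefore closed. It remains to show that a quasi-compact open set $\Omega\subseteq T^*X$ which avoids this image is null for $M/tM$.

Suppose that $|\xi|\leq C$ on $\Omega$, where $C\in\Gamma$ and $C\geq\delta$. The set $\Omega\times\{|\tau|\leq C/\delta\}$ lies in a null set $\Omega_1\subseteq T^*U$. Choose $\epsilon$ such that $\Omega$, $\Omega_0$ and $\Omega_1$ are $\epsilon$-saturated. Choose a scale $s=(\rho,\sigma)$ with $\rho\leq|p|^2\epsilon$, and put $r=\sigma/|p|$.

Suppose that $(a,\lambda\xi)\in\Sigma_s(M/tM)$ with $(a,\xi)\in\Omega(L)$. Let $z=(a,\lambda\xi,0)$ and $E=L\langle u_x/\epsilon,u_t/\epsilon,v_x/r\rangle$, so that $\Phi_z$ maps $\w{D}'$ to $E$. The module $E\otimes_{\w{D}'}M$ is non-zero, because its reduction modulo $u_t$ is $(M/tM)(a,\lambda\xi;\epsilon,r)$. By Lemma \ref{Leibniz}, $M(z;\epsilon,(r,R))\neq0$ for large $R$. Corollary \ref{subdivide} now produces a point
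\[
(a+u_0,\lambda\xi+v_0,\lambda\tau)\in\Sigma_s(M),\qquad|u_0|\leq\epsilon,\quad|v_0|\leq r,
\]
for some $\tau$. Assume that $r/|\lambda|\leq\min(\epsilon,C)$. If $|\tau|\leq C/\delta$, this point lies in $\lambda\Omega_1$. Otherwise it lies in $\lambda'\Omega_0$, where $|\lambda'|=|\lambda\tau|\geq|\lambda|$. By Lemma \ref{onescale}, both are impossible for large $|\lambda|$, and by the same lemma $\Omega$ is null.
\end{proof}

\subsection{Tensor product}

\begin{lem}\label{diagonal}
Let $\M^\bullet$, $\N^\bullet$ be $\C$-complexes on a chart $U$, with $\N^\bullet$ bounded, and let $\Delta$ be the diagonal of $U$. Suppose that $\G=\LL\Delta^*(\HH(\M^\bullet)\boxtimes\HH(\N^\bullet))$ is a coadmissible module in degree zero. Then $\M^\bullet\Lt_{\O_U}\N^\bullet$ is a $\C$-complex, with characteristic variety contained in $\Ch(\G)$. If both factors are modules, it is isomorphic to $\G$.
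\end{lem}
\begin{proof}
First let $\M$, $\N$ be modules and $\F=\M\boxtimes\N$. Let $P^\bullet$ be a finite resolution of $A$ by finitely generated projective modules over the regular algebra $A\h{\otimes}_KA$. The cohomology of $P^\bullet\otimes\F$ is supported on the diagonal, so this complex resolves $\Delta_*\G$ by \cite[Proposition 9.1]{SixOp}. Its terms are acyclic on $V\times V$ for any affinoid subdomain $V$ of $U$. Hence
\[
\G(V)\cong\O(V)\Lt_{\O(V\times V)}\big(\M(V)\widetilde{\otimes}_K\N(V)\big)\cong\M(V)\Lt_{\O(V)}\N(V).
\]
Here we have used that $\widetilde{\otimes}_K$ is exact on these spaces and agrees with the Fr\'echet tensor product \cite[Proposition 4.21, Corollary 5.23]{SixOp}. Vector fields act on both sides by the Leibniz rule, so the isomorphism is $\w{\D}(V)$-linear by density. Sheafifying gives $\G\cong\M\Lt_{\O_U}\N$.

In general, apply this to the direct summands $\HH^j(\M^\bullet)\boxtimes\HH^k(\N^\bullet)$. The modules $\G^{jk}=\HH^j(\M^\bullet)\Lt_{\O_U}\HH^k(\N^\bullet)$ are the images of orthogonal idempotents on $\G$, so at each level almost all of them vanish. The $j$th cohomology of $\M^\bullet\Lt_{\O_U}\HH^k(\N^\bullet)$ is $\G^{jk}$. This is clear if $\M^\bullet$ is bounded above, and follows in general by writing $\M^\bullet$ as the homotopy colimit of its truncations. We conclude by (A) and induction on the length of $\N^\bullet$.
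\end{proof}

\begin{thm}\label{tensor}
Theorem \ref{IntroB}.(iii) holds.
\end{thm}
\begin{proof}
We may work on a chart. By Proposition \ref{basic}, $\Delta$ is non-characteristic for $\HH(\M^\bullet)\boxtimes\HH(\N^\bullet)$. Since $\Delta_d$ is addition, Theorem \ref{pullback} and Lemma \ref{diagonal} give the result.
\end{proof}

We can now express $t$-finiteness in terms of the six operations.

\begin{prop}\label{relative}
Let $U$ be a chart with coordinates $(x,t)$, and let $g\colon U\to S$ be the morphism to a polydisc defined by $t$. A $\C$-complex $\M^\bullet$ on $U$ is coadmissible relative to $g$ if and only if it is $t$-finite.
\end{prop}
\begin{proof}
Let $\M^\bullet$ be $t$-finite, and let $\N^\bullet$ be a bounded $\C$-complex on $S$. Write $y=(x,t)$, and use the coordinates $(y,y'-y)$ on $U\times U$. The dual coordinates are $(\eta+\eta',\eta')$. On $\Sigma_s(\HH(\M^\bullet)\boxtimes\HH(g^!\N^\bullet))$ we have $|\xi'|\leq\sigma$, by Lemma \ref{formulas}. So a bound on $\eta+\eta'$ gives a bound on $\xi$, hence on $\tau$, hence on $\eta'$. The exterior product is therefore $(y'-y)$-finite. The diagonal is open and closed in $\{y'=y\}$, so Proposition \ref{restrict} and Lemma \ref{diagonal} apply.

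For the converse, let $\E=g^*\w{\D}_S=\O_U\widetilde{\otimes}_KK\{\zeta\}$. Here $K\{\zeta\}$ is the ring of entire power series in $\zeta_1,\dots,\zeta_c$, and $\partial_t$ acts as $\partial_t+\zeta$. By \cite[Corollary 5.36, Lemma 3.30]{SixOp}, the $j$th cohomology of $\M^\bullet\Lt_{\O_U}\E$ has global sections $M^j\h{\otimes}_KK\{\zeta\}$, where $M^j=\HH^j(\M^\bullet)(U)$. The product $P$ of these modules is coadmissible by assumption. The $\zeta_k$ are $\w{D}$-linear endomorphisms of $P$, so they act on $P_r$ with norm at most some $C_r$.

Let $r>\sigma$ and $z=(a,\xi,\tau)\in\Sigma_s(M^j)$ with $|\xi|\leq r$. Evaluation at $\zeta=-\tau$ is a non-zero map $P\to M^j(z;s)$. It is $\w{D}$-linear when $\w{D}$ acts on the target through $\Phi_{(a,\xi,0)}$. It thus factors through a non-zero bounded map on $P_r$, which turns $\zeta_k$ into the scalar $-\tau_k$. Considering powers of $\zeta_k$ gives $|\tau|\leq C_r$.
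\end{proof}

\subsection{Duality}
Let $i\colon X\to U$ be the zero locus of $t$ in a chart, and let $\E=\w{\D}_U/\sum\w{\D}_U\partial_{x_l}$ as above. The Weyl algebra $K[t,\partial_t]$ acts on $\E$ by right multiplication. For a $\C$-complex $\F^\bullet$ on $U$, let $\Psi(\F^\bullet)$ be the complex of abstract vector spaces underlying $\mathrm{R}\Gamma(X,i^!\DD\F^\bullet)$. Up to a shift, this is the Koszul complex of $t$ on $\mathrm{R}\Gamma(U,\DD\F^\bullet)$.

\begin{lem}\label{Euler}
If $\M$ is a $t$-finite module, then right multiplication by $\theta_k=t_k\partial_{t_k}$ on $\E$ induces an automorphism of the cohomology of $\Psi(\M\Lt_{\O_U}\E)$.
\end{lem}
\begin{proof}
Let $P=M\h{\otimes}_KK\{\zeta\}=\varprojlim M'_r\langle\zeta/R\rangle$ be the module of global sections of $\M\Lt_{\O_U}\E$. For $R$ large in terms of $r$, the map
\[
D_{r,R}\otimes_{D'_r}M'_r\to M'_r\langle\zeta/R\rangle,\qquad\partial_t^\alpha\otimes m\mapsto(\partial_t+\zeta)^\alpha m,
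\]
is a translation of the variables by commuting operators of norm at most $R$. It is therefore bijective. Hence $P_{r,R}=D_{r,R}\otimes_{\w{D}'}M$. Right multiplication by $t_k$, resp.\ $\partial_{t_k}$, sends $1\otimes m$ to $1\otimes t_km$, resp.\ $\partial_{t_k}\otimes m-1\otimes\partial_{t_k}m$.

Choose a free resolution $G_\bullet$ of $M$ over the abstract ring $\w{D}'[\partial_t]$. It is also a free resolution over $\w{D}'$. The ring $D_{r,R}$ is flat over $D'_r$ on both sides, being topologically free. So by (C), the cohomology groups of $\mathrm{R}\Gamma(U,\DD P)$ are the transposes of the right modules $F^j=\varprojlim F^j_{r,R}$, where
\[
F^j_{r,R}=\HH^j\Hom_{\w{D}'}(G_\bullet,D_{r,R})\cong E^j_r\otimes_{D'_r}D_{r,R},\qquad E^j_r=\HH^j\Hom_{\w{D}'}(G_\bullet,D'_r).
\]
The endomorphisms above lift to $D_{r,R}\otimes_{\w{D}'}G_\bullet$ by the same formulas. Thus $\theta_k$ acts on $F^j_{r,R}$ as $t_k\nabla_k$, where $\nabla_k\phi=\partial_{t_k}\circ\phi-\phi\circ\partial_{t_k}$ and $t_k$ multiplies values on the left.

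Letting $\partial_{t_k}$ act on $D'_r$ by the commutator, the same formula defines commuting operators $\nabla_k$ on $E_r^j$. They satisfy the Leibniz rule on this finitely generated module, so they are bounded. We have $\nabla_k(e\otimes Q)=\nabla_ke\otimes Q+e\otimes\partial_{t_k}Q$. Translating the variables again, $e\zeta^\alpha\mapsto\nabla^\alpha(e\otimes1)$ defines an isomorphism
\[
\varprojlim_{r,R}E^j_r\langle\zeta/R\rangle\cong F^j.
\]

Right multiplication by $t_k$ commutes with $\nabla$, so it becomes the operator $\tilde t_k$ which acts on the coefficients. Also $t_k(e\otimes1)=et_k\otimes1$ and $[\nabla_l,t_k]=\delta_{kl}$. Therefore
\[
\theta_k=\zeta_k\tilde t_k-\nu_k,\qquad\text{where}\quad\nu_k(e\zeta^\alpha)=(\alpha_k+1)e\zeta^\alpha.
\]
Both $\zeta_k$ and $\nu_k$ commute with all $\tilde t_l$. The operator $\nu_k$ is bijective on the limit, since $|n+1|\geq|p|^n$. As $\tilde t_k$ acts by zero on the homology of $\mathrm{Kos}(\tilde t;F^j)$, the operator $\theta_k$ acts there as the automorphism $-\nu_k$. The spectral sequence of the Koszul complex finishes the proof.
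\end{proof}

\begin{thm}\label{duality}
Theorem \ref{IntroB}.(ii) holds.
\end{thm}
\begin{proof}
By Theorems \ref{IntroA}.(i) and \ref{pullback}, $f^+\M^\bullet$ is a $\C$-complex. The graph of $f$ is a closed embedding into an admissible open subset of $X\times Y$. By (B) and (C), we may assume that $f=i$ is a closed embedding, of codimension $c$. We write $\otimes$ for $\Lt_{\O}$.

Put $\mathcal{B}=i_+\O_X$. We have $i^+\O_Y\cong\O_X[c]$ by \cite[Proposition 7.3]{SixOp}. The adjunction in (D) gives a morphism $\gamma\colon\O_Y\to\mathcal{B}[c]$, and we let $\J$ be its cone. By Proposition \ref{classical}, $\Ch(\mathcal{B})$ is the conormal bundle of $X$. So $\M^\bullet\otimes\mathcal{B}$ is a $\C$-complex by Theorem \ref{tensor}, and it is supported on $X$. Using (D) and the compatibility of $\LL i^*$ with tensor products, $\gamma$ induces a natural morphism
\[
i^+\M^\bullet\to i^+(\M^\bullet\otimes\mathcal{B})[c]\cong i^!(\M^\bullet\otimes\mathcal{B})[c]\cong(\LL i^*\M^\bullet\otimes i^!\mathcal{B})[c]\cong i^!\M^\bullet[2c].
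\]
It is an isomorphism if $i^!\DD(\M^\bullet\otimes\J)=0$. This is a local question, so we may assume that $Y=U$ is a chart, $X=\{t=0\}$, and $\M^\bullet$ is $t$-finite. All functors involved have finite amplitude, so we may also assume that $\M^\bullet=\M$ is a module.

For $P_k\in K[t_k,\partial_{t_k}]$, let $\E(P_1,\dots,P_c)$ be the Koszul complex of right multiplication on $\E$. Then $\E(\partial_{t_1},\dots,\partial_{t_c})\cong\O_U$ and $\E(t_1,\dots,t_c)\cong\mathcal{B}$. The factorization $\theta_k=t_k\partial_{t_k}$ gives distinguished triangles
\[
\E(\dots,t_k,\dots)\to\E(\dots,\theta_k,\dots)\to\E(\dots,\partial_{t_k},\dots)\to\E(\dots,t_k,\dots)[1].
\]
Composing $c$ connecting morphisms, we obtain $\gamma'\colon\O_U\to\mathcal{B}[c]$. Its cone $\J'$ lies in the triangulated subcategory generated by the cones of the $\theta_k\colon\E\to\E$. Hence $\Psi(\M\otimes\J')$ is acyclic by Lemma \ref{Euler}.

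Now $i^!\DD\M$ and $i^!\DD(\M\otimes\mathcal{B})$ are $\C$-complexes, by Proposition \ref{restrict} and (D). So $i^!\DD(\M\otimes\J')$ is a $\C$-complex, and it vanishes by (A). Taking $\M=\O_U$ shows that $i^+\gamma'$ is an isomorphism. By adjunction, $\gamma'$ and $\gamma$ then differ by an automorphism of $\mathcal{B}[c]$. Thus $\J\cong\J'$, and we are done.
\end{proof}

\section{Converse results}

\subsection{Families}\label{families}
Finiteness only concerns covectors for which $\xi$ is bounded. In a suitable family, a symmetry allows us to spread this information over a cone.

\begin{prop}\label{shear}
Let $h\colon Z\to V$ be a standard morphism of charts. Let $(x,t,q)$ be a coordinate system on $Z$, with dual coordinates $(\xi,\tau,\chi)$, where $q=(q_{jk})$ is a matrix with rows indexed like $t$ and columns indexed like $x$. Suppose that the vector fields $\partial_{q_{jk}}-x_k\partial_{t_j}$ kill $h^*\O(V)$. If $\M^\bullet$ is a $\C$-complex on $V$ and $h^!\M^\bullet$ is $(t,q)$-finite, then $h^\circ\Ch(\M^\bullet)$ does not meet $\{\xi=0,\ \tau\neq0\}$.
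\end{prop}
\begin{proof}
Put $M=\HH(\M^\bullet)$. Choose $\delta\in\Gamma$ with $\delta\leq1$ and $\kappa\delta\max(1,|x|)\leq|p|^2$. Let $s$ be any scale, and let $z=(a,\xi,\tau,\chi)\in\Sigma_s(h^*M)$ with $|\xi|\leq\delta|\tau|$. There is a matrix $\beta$ over $L$ with $|\beta|\leq\delta$ and $\xi+\beta^{\mathrm{T}}\tau=0$. We claim that $\Sigma_s(h^*M)$ also contains
\[
z'=(a',0,\tau,\chi),\qquad a'=a+(0,-\beta x(a),\beta).
\]

Let $\iota$ be the automorphism of $W_s(L)$ given by $u_t\mapsto u_t-\beta u_x$ and $v_x\mapsto v_x+\beta^{\mathrm{T}}v_t$, fixing the other generators. For $b\in h^*\O(V)$, we have
\[
\iota\Phi_{z'}(b)=T_a(b)\big(u_x,\ u_t-\beta(x(a)+u_x),\ u_q+\beta\big)=\Phi_z(b),
\]
because the derivatives of the middle term with respect to the $\beta_{jk}$ vanish. Moreover, $\iota\Phi_{z'}(\partial_x)=\Phi_z(\partial_x)+\beta^{\mathrm{T}}\Phi_z(\partial_t)$, and $\iota\Phi_{z'}$ agrees with $\Phi_z$ on $\partial_t$ and $\partial_q$. So the images of the coordinate vector fields under the two morphisms have the same $L$-span $\mathcal{V}$.

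Let $P$ be a finitely generated $W_s(L)$-module. By (B), the $\Phi_z$-linear maps $h^*M\to P$ correspond to the continuous maps $\phi\colon M\to P$ which are $\O(V)$-linear and satisfy
\[
\Theta\,\phi(m)=\sum_j[\Theta,\Phi_z(h^*y_j)]\,\phi(\partial_{y_j}m)\qquad(\Theta\in\mathcal{V}).
\]
These conditions are the same for $\iota\Phi_{z'}$. Taking $P=(h^*M)(z;s)$ proves the claim.

As $h^*M$ is $(t,q)$-finite, the claim shows that $|\tau|$ is bounded on $\Sigma_s(h^*M)\cap\{|\xi|\leq\delta|\tau|\}$. Since $\delta$ does not depend on $s$, Lemma \ref{onescale} shows that every quasi-compact open subset of $\{|\xi|\leq\delta|\tau|\neq0\}$ is null. Finally, $\Ch(h^*M)=h^\circ\Ch(M)$ by Proposition \ref{basic}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{IntroC}.(i)]
Let $f$ be non-characteristic and $F$ a local deformation. The classes of covectors in $F_\pi^{-1}\Ch(\M^\bullet)$ which vanish on the tangent directions of $U$ form a closed subset of the quasi-compact space $\mathbb{P}(F^*T^*Y)$. It does not meet the fibre over $0\in S$, so it is empty after shrinking $S$. Then $F$ is non-characteristic, and $F^\circ\Ch(\M^\bullet)$ meets the pullback of $T^*S$ only in the zero section. We conclude by Theorems \ref{pullback} and \ref{tensor}.

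Conversely, let $U\subseteq X$ and $V\subseteq Y$ be charts with coordinates $x$ and $y$, such that $f(U)\subseteq V$. On a small polydisc $S$ with coordinates $(t,q)$, the formula
\[
F^*b=\sum_\alpha f^*(\partial_y^\alpha b)\frac{(t+qx)^\alpha}{\alpha!}
\]
defines a deformation $F\colon U\times S\to V$. It is standard, since $(F^*y,x,q)$ is a coordinate system, and the fields $\partial_{q_{jk}}-x_k\partial_{t_j}$ kill $F^*b$. After shrinking $S$, Propositions \ref{relative} and \ref{shear} show that $F^\circ\Ch(\M^\bullet)$ avoids $\{\xi=0,\ \tau\neq0\}$. Over $0\in S$, the map $F_d$ sends $\eta$ to a covector with $\xi=f_d(\eta)$ and $\tau=\eta$. So $f$ is non-characteristic on $U$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{IntroC}.(ii)]
If $\Ch(\M^\bullet)\subseteq\Lambda$, apply Proposition \ref{basic} and Theorem \ref{tensor}. Conversely, let $z\notin\Lambda$. Choose a chart $V$ containing its base point, with coordinates $y_0,\dots,y_m$ such that $\eta_0(z)\neq0$. Let $Z\subseteq\mathbb{P}(T^*V)$ be an affinoid neighbourhood of the class of $z$ which avoids the image of $\Lambda$ and on which $\eta_0\neq0$. Let $h\colon Z\to V$ be the projection. The functions
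\[
x_k=y_k,\qquad q_k=-\eta_k/\eta_0\quad(1\leq k\leq m),\qquad t=y_0-\sum q_kx_k
\]
are coordinates on $Z$ as in Proposition \ref{shear}. Let $g=(t,q)$, viewed as a morphism to a polydisc $S$. The intersection of $h^*T^*V$ and $g^*T^*S$ is the tautological line bundle, spanned by
\[
\mathrm{d}y_0-\sum q_k\mathrm{d}y_k=\mathrm{d}t+\sum x_k\mathrm{d}q_k.
\]
It meets $h^\circ\Lambda$ only in the zero section. So $h^!\M^\bullet$ is $(t,q)$-finite by Proposition \ref{relative}. The point $z$ defines a point of this line bundle with $\xi=0$ and $\tau\neq0$, and Proposition \ref{shear} gives $z\notin\Ch(\M^\bullet)$.
\end{proof}

\subsection{Morphisms preserving all $\C$-complexes}
We use the regularity of the local Gauss--Manin connection in the following form. Let $F$ be a field of characteristic zero, and let $h\in F[[y_1,\dots,y_n]]$ have an isolated critical point at $0$, with $h(0)=0$. Then the formal Brieskorn lattice
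\[
G=F[[y,z]]\Big/\sum_i(z\partial_{y_i}+\partial_{y_i}h)F[[y,z]]
\]
is a non-zero free $F[[z]]$-module of finite rank, and the operator $\nabla_z=z\partial_z-h/z$ preserves some lattice in $G[1/z]$. For convergent $h$ over $\mathbb{C}$, see \cite{Brieskorn}, \cite{Pham}, \cite{Barlet}. The general case follows, since finite determinacy makes $h$ a polynomial in suitable coordinates, and both assertions are insensitive to field extensions.

\begin{thm}\label{onlysmooth}
If $f^!\w{\D}_Y$ is a $\C$-complex, then $f\colon X\to Y$ is smooth. In particular, Theorem \ref{IntroC}.(iii) holds.
\end{thm}
\begin{proof}
We may assume that $X=\Sp A$ and $Y$ are charts. Let $f_j\in A$ be the pullbacks of the coordinates of $Y$. By assumption, the module $P=A\h{\otimes}_KK\{\zeta\}$, on which $\partial_i$ acts as $\partial_i+\sum\zeta_j\partial_i(f_j)$, is coadmissible. This persists under finite extensions of $K$. If $f$ is not smooth, we may thus assume that $h=\sum\mu_jf_j$ has a critical point, for some non-zero vector $\mu$ over $K$.

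For $\lambda\in K$, evaluation at $\zeta=\lambda\mu$ maps $P$ onto the connection $Ae^{\lambda h}=\w{D}/\sum\w{D}(\partial_i-\lambda\partial_ih)$. The $\zeta_j$ are bounded on $P_r$. Hence for each $r$,
\begin{equation}\label{vanishing}
D_r\otimes_DAe^{\lambda h}=0\qquad\text{for large }|\lambda|.
\end{equation}

Write $e=e^{h/z}$ and let $H=D[z]e\subseteq A[z^{\pm1}]e$. Then $H/(z-\lambda^{-1})H=Ae^{\lambda h}$. Choose a resolution of $H$ by finite free $D[z]$-modules. As $z$ is injective on $H$, it specializes to a resolution of $H/zH$. If $H/zH\neq0$, then $D_r\otimes_DH/zH\neq0$ for some $r$, by faithful flatness. Tensor the resolution with the flat algebra $D_r$ and let $z=p^n$ tend to $0$. Then Lemma \ref{perturb} contradicts \eqref{vanishing}. Therefore
\begin{equation}\label{relation}
z^{-1}e\in D[z]e.
\end{equation}

It remains to exclude \eqref{relation}. This is a variant of the theorem of Brian\c{c}on--Maisonobe \cite{BM} that the reduced Bernstein--Sato polynomial detects singularities. Let $\mathfrak{p}$ be a minimal prime over $(\partial_1h,\dots,\partial_dh)$. Choose coordinates $(y,w)$ in $A_{\mathfrak{p}}$ such that $y$ generates the maximal ideal. The completion of $A_{\mathfrak{p}}$ is $F[[y]]$, where $F$ is the common kernel of the $\partial_{y_i}$, and the $\partial_{w_l}$ act on the coefficients. They kill $h(0)\in F$, so we may assume that $h(0)=0$.

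A prime $\mathfrak{q}$ of $F[[y]]$ containing all $\partial_{y_i}h$ contains $h$, as we are in characteristic zero. By the Jacobian criterion, $h\in\mathfrak{q}^2F[[y]]_{\mathfrak{q}}$. So $\mathfrak{q}$ also contains all $\partial_{w_l}h$, and it is the maximal ideal. Thus $h$ has an isolated critical point over $F$, and we can form $G$ as above.

The operators $\nabla_l=\partial_{w_l}+(\partial_{w_l}h)/z$ act on $G[1/z]$ and commute with $\nabla_z$. After a finite extension of $F$, shearing gives a $\nabla_z$-stable lattice $G'\supseteq G$ such that no two eigenvalues on $G'/zG'$ differ by a non-zero integer. Then $\nabla_lG'\subseteq G'$. Indeed, a pole of order $k\geq1$ would give a non-zero $F$-linear map $G'/zG'\to z^{-k}G'/z^{-k+1}G'$ commuting with $\nabla_z$, while these spaces have no eigenvalue in common.

So the smallest $F[[z]]$-submodule $G''$ containing $G$ and stable under all $\nabla_l$ is a lattice. On the other hand, \eqref{relation} shows that for $\phi\in F[[y,z]]$, the element $z^{-1}\phi e$ is a finite sum $\sum\partial^\alpha(\phi_\alpha e)$ with $\phi_\alpha\in F[[y,z]]$. The terms involving some $\partial_{y_i}$ vanish in $G[1/z]$. Hence $z^{-1}G\subseteq G''$, and so $z^{-1}G''\subseteq G''$. This contradicts Nakayama's lemma.
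\end{proof}

\subsection{Examples}\label{examples}
All examples live on unit polydiscs, and $i$ denotes the embedding of $\{t=0\}$.

\begin{prop}
On the polydisc with coordinates $(x,t,y)$, there is a coadmissible module $M$ such that $i$ is non-characteristic for $M$ and $i^!M=0$, although $i^\circ\Ch(M)$ contains non-zero covectors.
\end{prop}
\begin{proof}
For $k\geq1$ and $n=p^k$, let $C_k$ be the smooth curve $xt^n=p^{kn}$ in the bidisc. On $C_k$ we have $|t|\geq|p|^k=|n|$. Its conormal bundle is spanned by $\mathrm{d}x+(nx/t)\mathrm{d}t$, so it lies in $\{|\tau|\leq|\xi|\}$. Let $N_k$ be obtained from $\O(*C_k)/\O$ by extension of scalars. By Proposition \ref{classical}, the $|p|^2$-saturated set $\{|\xi|\leq|p|,\ |\tau|=1\}$ is null for $N_k$. Fix a scale $s=(|p|^4,\sigma)$. By Lemma \ref{onescale}, there exists $R_k$ such that $|\tau|\leq R_k$ on $\Sigma_s(N_k)\cap\{|\xi|\leq|p\tau|\}$.

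Choose $\lambda_k\in K$ with $|\lambda_k|>\max(R_k,\sigma,k)$, and put
\[
M=\prod_kN_k\boxtimes\O e^{\lambda_ky}.
\]
The $k$th factor vanishes at all levels $r<|\lambda_k|$, so $M$ is coadmissible. Let $\eta$ be dual to $y$. A point of $\Sigma_s(M)$ coming from the $k$th factor has $|\eta|=|\lambda_k|>R_k$. So $\Sigma_s(M)$ avoids $\{|\xi|,|\eta|\leq|p\tau|\}$, and $i$ is non-characteristic by Lemma \ref{onescale}.

Each factor vanishes on a tube around $\{t=0\}$, so $t$ is bijective on it. Thus $t$ is bijective on $M$, and $i^!M=0$. Suppose that $\Ch(M)$ had no non-zero covector over $\{t=0\}$. Then the same would hold over a tube, where $M$ would be an integrable connection by Corollary \ref{connection}, necessarily of rank zero. But every tube meets some $C_k$. Since $i$ is non-characteristic, the non-zero covectors of $\Ch(M)$ over $\{t=0\}$ have non-zero image under $i_d$.
\end{proof}

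We close with three further examples.
\begin{enumerate}[(i)]
\item The modules $M_\mu=\w{D}/\w{D}(t\partial_t-\mu)$ on the disc all have the same characteristic variety. The complex $\LL i^*M_\mu$ is given by the endomorphism $\partial_t^n\mapsto(n-\mu)\partial_t^n$ of $K\{\partial_t\}$. For $\mu=1/p$ this is an isomorphism. If $\mu\in\mathbb{Z}_p\setminus\mathbb{Z}$ satisfies $|n-\mu|\leq|p|^{n^2}$ for infinitely many $n\geq0$, its image is dense and not closed, so $i^!M_\mu$ is not a $\C$-complex. This is the phenomenon studied by Bitoun--Bode \cite{Bitoun}.

\item For the heat equation $M=\w{D}/\w{D}(\partial_t-\partial_x^2)$, the embedding $i$ is characteristic. However, $|\tau|\leq\max(|\xi|,\sigma)^2$ on $\Sigma_s(M)$, since otherwise the operator becomes a unit. So $M$ is $t$-finite. Thus Proposition \ref{restrict} also covers some characteristic embeddings, and in Theorem \ref{IntroC}.(i) it does not suffice to consider translations.

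\item Let $\M^\bullet=\bigoplus_{k\geq0}\O e^{x/p^k}[k]$ and $\N^\bullet=\bigoplus_{k\geq0}\O e^{y/p^k}[-k]$. These are $\C$-complexes whose characteristic varieties lie in the spans of $\mathrm{d}x$ and $\mathrm{d}y$, respectively. The zeroth cohomology of their tensor product is an infinite direct sum of connections. Its sections do not form a Fr\'echet space, so it is not coadmissible.
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{Abe} T. Abe, \emph{Rings of microdifferential operators for arithmetic $\mathcal{D}$-modules}, arXiv:1104.1574.

\bibitem{ICM} K. Ardakov, \emph{$\w{\D}$-modules on rigid analytic spaces}, Proceedings of the ICM, Seoul 2014, arXiv:1407.5584.

\bibitem{Ardakov} K. Ardakov, \emph{Equivariant $\D$-modules on rigid analytic spaces}, Ast\'erisque 423 (2021).

\bibitem{DcapThree} K. Ardakov, A. Bode, S. Wadsley, \emph{$\w{\D}$-modules on rigid analytic spaces III: weak holonomicity and operations}, Compos. Math. 157 (2021).

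\bibitem{AW} K. Ardakov, S. Wadsley, \emph{On irreducible representations of compact $p$-adic analytic groups}, Ann. of Math. 178 (2013).

\bibitem{DcapOne} K. Ardakov, S. Wadsley, \emph{$\w{\D}$-modules on rigid analytic spaces I}, J. Reine Angew. Math. 747 (2019).

\bibitem{Barlet} D. Barlet, \emph{Theory of $(a,b)$-modules I}, in: Complex analysis and geometry, Plenum, 1993.

\bibitem{Beilinson} A. Beilinson, \emph{Constructible sheaves are holonomic}, Selecta Math. 22 (2016).

\bibitem{Bitoun} T. Bitoun, A. Bode, \emph{Extending meromorphic connections to coadmissible $\w{\D}$-modules}, J. Reine Angew. Math. 778 (2021).

\bibitem{SixOp} A. Bode, \emph{Six operations for $\w{\D}$-modules on rigid analytic spaces}, arXiv:2110.09398.

\bibitem{Aus} A. Bode, \emph{Auslander regularity of completed rings of $p$-adic differential operators}, arXiv:2505.08001.

\bibitem{Hol} A. Bode, \emph{Holonomic $\w{\D}$-modules on rigid analytic spaces}, arXiv:2512.08838.

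\bibitem{BGR} S. Bosch, U. G\"untzer, R. Remmert, \emph{Non-Archimedean analysis}, Springer, 1984.

\bibitem{BM} J. Brian\c{c}on, Ph. Maisonobe, \emph{Caract\'erisation g\'eom\'etrique de l'existence du polyn\^ome de Bernstein relatif}, in: Algebraic geometry and singularities, Progr. Math. 134, Birkh\"auser, 1996.

\bibitem{Brieskorn} E. Brieskorn, \emph{Die Monodromie der isolierten Singularit\"aten von Hyperfl\"achen}, Manuscripta Math. 2 (1970).

\bibitem{CF} A. C\'ordoba, C. Fefferman, \emph{Wave packets and Fourier integral operators}, Comm. Partial Differential Equations 3 (1978).

\bibitem{Hallopeau} R. Hallopeau, \emph{Characteristic cycles for coadmissible $\D$-modules on smooth rigid analytic curves}, arXiv:2508.08348.

\bibitem{Hotta} R. Hotta, K. Takeuchi, T. Tanisaki, \emph{$D$-modules, perverse sheaves, and representation theory}, Progr. Math. 236, Birkh\"auser, 2008.

\bibitem{Huber} R. Huber, \emph{\'Etale cohomology of rigid analytic varieties and adic spaces}, Vieweg, 1996.

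\bibitem{Kashiwara} M. Kashiwara, \emph{$D$-modules and microlocal calculus}, Transl. Math. Monogr. 217, Amer. Math. Soc., 2003.

\bibitem{Pham} F. Pham, \emph{Singularit\'es des syst\`emes diff\'erentiels de Gauss--Manin}, Progr. Math. 2, Birkh\"auser, 1979.

\bibitem{RC} J. E. Rodr\'iguez Camargo, \emph{The analytic de Rham stack in rigid geometry}, arXiv:2401.07738.

\bibitem{SA} A. Sarrazola-Alzate, \emph{Analytic kernel convolution and braid actions on rigid-analytic flag varieties}, arXiv:2612.47439.

\bibitem{ST} P. Schneider, J. Teitelbaum, \emph{Algebras of $p$-adic distributions and admissible representations}, Invent. Math. 153 (2003).

\bibitem{Soor} A. Soor, \emph{D-cap modules are quasi-coherent sheaves on an analytic stack}, arXiv:2511.07792.

\end{thebibliography}

\end{document}
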